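\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\red}{/\mkern-5mu/}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\s}{\mathfrak s}
\newcommand{\rr}{\mathfrak r}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cS}{\mathcal S}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\height}{ht}
\numberwithin{equation}{section}

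\begin{document}

\title{Poisson Embeddings of Singular Hamiltonian Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A free Hamiltonian quotient of an integrable Dirac manifold lies inside an integrable Dirac manifold. We ask which singular quotients lie inside the Poisson manifolds produced by free reduction. We show that a symplectic singularity formally embeds in the quotient of a symplectic manifold by a free Hamiltonian action, or in a Poisson transversal of the dual of a Lie algebroid, exactly when it is a singularity of a nilpotent orbit closure in a semisimple Lie algebra. As a consequence, apart from the group of order two and finitely many other cases, an isolated symplectic orbifold point of dimension at least four admits no such embedding, in any dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,L,G,\mu)$ be a Hamiltonian $G$-space, where $(M,L)$ is a Dirac manifold. Suppose that the action is proper and free and that $\mu$ is a submersion on every leaf. Brahic and Fernandes \cite{BF} show that $M\red G=\mu^{-1}(0)/G$ is then a union of leaves of the Dirac manifold $M/G$, and that $M/G$ is integrable if $M$ is. So $M\red G$, which need not be integrable, still sits inside an integrable manifold.

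When the action is not free, both quotients are in general singular, already for $M$ symplectic. One can then look for a different ambient space. The problem of realizing a singular symplectic quotient, locally, as a Poisson subspace of a Poisson manifold goes back to Cushman and Weinstein (see \cite{LMS}). The standard positive examples come from dual pairs, which place the quotient in the dual of a Lie algebra \cite{LMS}. The negative results of Egilsson \cite{Eg}, Davis \cite{Da} and McMillan \cite{Mc} exclude ambient spaces of particular dimensions. Such obstructions can disappear when the dimension grows: McMillan shows that $\Cc^2/\Zz_3$ has no Poisson embedding in $\Rr^{12}$, but has one in $\Rr^{78}$.

Here we put no bound on the dimension. We say that a Dirac manifold is of \textbf{linear type} at a point if its transverse Poisson structure there is formally that of the dual of some Lie algebroid. This class contains presymplectic manifolds, regular Poisson manifolds, Poisson manifolds of proper type and the duals of all Lie algebras. We will see that it is closed under products and under both reductions $M/G$ and $M\red G$ of \cite{BF}. Hence it contains everything that free reduction can build from these examples.

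Our main result determines which symplectic singularities, in the sense of Beauville \cite{Be}, occur inside such manifolds. Let $\s$ be a complex semisimple Lie algebra, let $\cS_e$ be the Slodowy slice at a nilpotent element $e$, and let $C$ be a nilpotent orbit with $e\in\overline C$. By a \textbf{nilpotent branch} we mean an irreducible component of the formal neighborhood of $e$ in $\cS_e\cap\overline C$.

\begin{thm}\label{thm:main}
Let $X$ be a complex variety with symplectic singularities and let $\widehat X$ be the formal neighborhood of a point of $X$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\widehat X$ has a Poisson embedding in a holomorphic Poisson manifold of linear type;
\item $\widehat X$ has a Poisson embedding in a quotient $Y/K$, where $Y$ is a holomorphic symplectic manifold with a proper and free Hamiltonian action of a complex Lie group $K$;
\item $\widehat X$ is Poisson isomorphic to the product of a nilpotent branch and a formal symplectic disk.
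\end{enumerate}
\end{thm}

The Lie algebroid in (a) and the group in (b) are arbitrary. The theorem says that this freedom yields no singularity beyond those of semisimple Lie theory. The closest earlier result is due to Namikawa \cite{Na}: a singular conical symplectic variety whose coordinate ring is generated in weight one is a nilpotent orbit closure in a semisimple Lie algebra. That is the case of a cone in the dual of a Lie algebra, at its vertex. Theorem \ref{thm:main} needs no grading and applies to every slice.

The implication (a)$\Rightarrow$(c) uses only Taylor series, so it applies to smooth embeddings as well. Combining it with the work of Kraft and Procesi we obtain:

\begin{thm}\label{thm:orbifold}
Let $n\geq2$ and let $\Gamma\subset U(n)$ be a finite group of order at least $3$ acting freely on the unit sphere. Suppose that a neighborhood of the vertex of $\Cc^n/\Gamma$ has a Poisson embedding in a smooth Poisson manifold of linear type. Then the algebra of $\Gamma$-invariant polynomials on $\Rr^{2n}$ is generated by at most $248$ elements. Moreover, this happens for only finitely many pairs $(n,\Gamma)$, up to conjugacy.
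\end{thm}

To our knowledge, this is the first obstruction to embedding a symplectic quotient that holds in all ambient dimensions. The hypothesis on the order is needed, since $\Cc^n/\pm1$ embeds in $\mathfrak{sp}(2n,\Rr)^*$. The proof allows further exceptions only from the exceptional Lie algebras, and these do contribute: the complexification of $\Cc^2/\Zz_3$ is a slice in $E_6$ \cite{FJLS}.

Two independent facts lie behind these results. Call a proper Poisson ideal $I$ \textbf{abelian} if $\{I,I\}\subset I^2$. The first fact constrains embeddings in \emph{any} Poisson manifold.

\begin{thm}\label{thm:abelian}
The completed local ring of a symplectic singularity has no non-zero abelian ideal.
\end{thm}

The second is a nonlinear form of the Levi decomposition.

\begin{thm}\label{thm:levi}
Let $B$ be the algebra of complex Taylor series of a Poisson manifold at a point where it is of linear type. There are Poisson ideals $0=I_0\subset\dots\subset I_r\subset B$ such that $I_{j+1}/I_j$ is abelian in $B/I_j$, and $B/I_r$ is the formal product of a Slodowy slice and a symplectic disk.
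\end{thm}

The table below places these results next to the free case.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|p{3.5cm}|p{3.4cm}|p{4.6cm}|}
\hline
\emph{Space} & \emph{Ambient manifold} & \emph{Embedding}\\
\hline\hline
Free quotient $M\red G$ & $M/G$ & always \cite{BF}\\
\hline
Symplectic singularity & linear type & exactly for nilpotent branches, times a disk\\
\hline
Isolated point $\Cc^n/\Gamma$, $n\geq2$, $|\Gamma|\geq3$ & linear type & in finitely many cases at most\\
\hline
\end{tabular}
\end{center}

We do not settle the problem of Cushman and Weinstein for ambient Poisson structures that are not of linear type.

Section \ref{sec:transverse} introduces structures of linear type and studies their behavior under reduction. Theorems \ref{thm:abelian} and \ref{thm:levi} are proved in Sections \ref{sec:abelian} and \ref{sec:levi}. In Section \ref{sec:embeddings} we deduce Theorems \ref{thm:main} and \ref{thm:orbifold}, and we exhibit a circle quotient to which the obstruction applies.

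\section{Transverse Structures and Reduction}\label{sec:transverse}

We use the conventions of \cite{BF} for Dirac structures. The next two subsections apply to both smooth and holomorphic manifolds.

\subsection{Transverse Poisson structures}
Let $x$ be a point of a Dirac manifold $(M,L)$. The pullback of $L$ to a submanifold through $x$ complementary to the leaf is, near $x$, a Poisson structure vanishing at $x$. Up to isomorphism its germ does not depend on the submanifold \cite{We,DW}. It is the \textbf{transverse Poisson structure} at $x$.

Let $f:N\to M$ be transverse to the leaves of $L$. Then $f$ maps a small submanifold complementary to a leaf of $f^*L$ isomorphically onto one complementary to a leaf of $L$. Since pullbacks compose, we get:
\begin{equation}\label{eq:pullback}
f^*L\text{ at }y\text{ and }L\text{ at }f(y)\text{ have the same transverse structure.}
\end{equation}

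\subsection{Structures of linear type}
The dual $A^*$ of a Lie algebroid carries a fiberwise linear Poisson structure.

\begin{defn}
A Dirac manifold is of \textbf{linear type at $x$} if its transverse Poisson structure at $x$ is formally isomorphic to that of $A^*$ at some point, for some Lie algebroid $A$. It is of \textbf{linear type} if this holds at every point.
\end{defn}

\begin{ex}
Presymplectic manifolds and regular Poisson manifolds have zero transverse structures, so they are of linear type. So is any Poisson manifold whose transverse structures are linearizable, such as a Poisson manifold of proper type \cite{CFM}. Products of manifolds of linear type are of linear type, because $A_1^*\times A_2^*=(A_1\times A_2)^*$.
\end{ex}

\begin{prop}\label{prop:reduction}
Let $(M,L,G,\mu)$ be a Hamiltonian $G$-space, where the action is proper and free and $\mu$ is a submersion on each leaf. If $M$ is of linear type, so are $M/G$ and $M\red G$.
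\end{prop}

\begin{proof}
The inclusion $i:\mu^{-1}(0)\to M$ is transverse to the leaves. By \cite{BF}, $i^*L$ is also the pullback of $L_{M\red G}$ along the quotient map. So the claim for $M\red G$ follows from \eqref{eq:pullback}.

Give $\g^*$ the linear Poisson structure whose graph consists of the pairs $(\zeta_{\g^*},-\zeta)$, $\zeta\in\g$. The map $(\mathrm{id},\mu):M\to M\times\g^*$ is transverse to the leaves of the product structure. The pullback of that structure is
\[\{(v,\alpha-\d\mu_\zeta):(v,\alpha)\in L,\ \d\mu(v)=\zeta_{\g^*}\}.\]
Since $(\zeta_M,\d\mu_\zeta)\in L$ and $\mu$ is equivariant, this equals
\[\{(v'+\zeta_M,\alpha'):(v',\alpha')\in L,\ \d\mu(v')=0,\ \zeta\in\g\}.\]
For $(v',\alpha')\in L$, the condition $\d\mu(v')=0$ means that $\alpha'$ annihilates the orbit. Hence we have obtained the pullback of $L_{M/G}$ along $M\to M/G$. By \eqref{eq:pullback}, the transverse structures of $M/G$ are among those of $M\times\g^*$.
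\end{proof}

\subsection{Formal Poisson algebras}
A \textbf{formal Poisson algebra} is a non-zero quotient of some $\Cc[[x_1,\dots,x_N]]$ endowed with a Poisson bracket. We denote its maximal ideal by $\m$, and call it \textbf{smooth} if it is a power series ring. Derivations of such an algebra are $\m$-adically continuous, so they obey the chain rule. A Poisson embedding of formal neighborhoods is a surjection of these algebras. We write
\[B[k]:=B[[p_1,\dots,p_k,q_1,\dots,q_k]]\]
for the product of $B$ with a formal symplectic disk.

We use Weinstein's splitting theorem \cite{We} in the following form. Let $B$ be smooth, and let $c_1,\dots,c_{2k}\in\m$ be such that the matrix $\Lambda=(\{c_i,c_j\})$ is invertible. Then $B/(c)$ is smooth, it carries the \textbf{Dirac bracket}
\begin{equation}\label{eq:dirac}
\{f,g\}'=\{f,g\}-\sum_{i,j}\{f,c_i\}(\Lambda^{-1})_{ij}\{c_j,g\},
\end{equation}
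and $B\simeq(B/(c))[k]$. When $k$ is maximal, $B/(c)$ is the transverse structure $B^\perp$, which is unique up to isomorphism.

\begin{lem}\label{lem:ideals}
\begin{enumerate}[(i)]
\item Every Poisson ideal of $B[k]$ is generated by a unique Poisson ideal of $B$. One is abelian if and only if the other is.
\item A proper Poisson ideal generated by Poisson commuting elements is abelian.
\item The image of an abelian ideal under a Poisson surjection is abelian.
\end{enumerate}
\end{lem}

\begin{proof}
Write $w=(p,q)$. A Poisson ideal $J\subset B[k]$ is closed in the $\m$-adic topology and stable under the derivatives $\partial/\partial w_i$. So with $f$ it contains
\[f|_{w=0}=\sum_\alpha(-w)^\alpha\,\partial^\alpha f/\alpha!,\]
and therefore all the Taylor coefficients of $f$ in $w$. Thus $J=I[[w]]$ with $I=J\cap B$, and $J^2\cap B=I^2$. All the remaining assertions follow from the Leibniz rule.
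\end{proof}

\section{Abelian Ideals of Symplectic Singularities}\label{sec:abelian}

A normal variety $X$ has \textbf{symplectic singularities} if its smooth locus carries a symplectic form $\omega$ that extends to a regular $2$-form on a resolution $\widetilde X\to X$. By normality the Poisson bracket extends to $\cO_X$. Quotients of symplectic vector spaces by finite groups are examples \cite{Be}.

The idea of the proof of Theorem \ref{thm:abelian} is that the bracket lifts to the blow-up of an abelian ideal and degenerates along the exceptional divisor. This forces a pole of $\omega$. The lifting is Polishchuk's observation \cite{Po}.

\subsection{A bound on the rank}
The next lemma replaces the fact that the rank of a Poisson structure is at most the dimension.

\begin{lem}\label{lem:rank}
Let $D$ be a domain of dimension $a$ that is a quotient of a power series ring over $\Cc$. Let $\kappa$ be a field of transcendence degree $b$ over $\Frac D$. The $\Cc$-derivations of $\kappa$ that obey the chain rule for power series in elements of $\m_D$ form a $\kappa$-vector space of dimension at most $a+b$.
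\end{lem}

\begin{proof}
Choose a system of parameters $t_1,\dots,t_a$ of $D$ and a transcendence basis $y_1,\dots,y_b$ of $\kappa$ over $\Frac D$. A derivation of the stated kind that kills all $t_i$ and $y_j$ kills $\Cc[[t]][y]$. The field $\kappa$ is algebraic over this ring, so the derivation is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:abelian}}
Let $\dim X=2n$ and $R=\hO_{X,x}$. This is an excellent normal domain of dimension $2n$. Suppose that $J\subset R$ is a non-zero abelian ideal.

\emph{Step 1: the blow-up.} Choose a valuation ring of $\Frac R$ dominating $R$. Among a finite set of generators of $J$, let $g$ have the least value. The ring $A=R[J/g]$ lies in the valuation ring, so $g$ is not a unit in the normalization $\widetilde A$ of $A$. For $r\in R$ and $f,f'\in J$ we have
\begin{align*}
\Big\{r,\frac fg\Big\}&=\frac{\{r,f\}}{g}-\frac fg\,\frac{\{r,g\}}{g},
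\qquad\qquad \Big\{g,\frac fg\Big\}=g\,\frac{\{g,f\}}{g^2},\\
\Big\{\frac fg,\frac{f'}g\Big\}&=\frac{\{f,f'\}}{g^2}-\frac fg\,\frac{\{g,f'\}}{g^2}-\frac{f'}g\,\frac{\{f,g\}}{g^2}.
\end{align*}
Since $\{R,J\}\subset J$ and $\{J,J\}\subset J^2$, it follows that $\{A,A\}\subset A$ and $\{g,A\}\subset gA$.

We now use two facts about an excellent domain of characteristic zero. Its derivations preserve its normalization (Seidenberg \cite{Se}), and a Poisson bracket on it extends to its normalization (Kaledin \cite{Ka}). So $\widetilde A$ is a Poisson algebra and is preserved by $g^{-1}\{g,\cdot\}$. Hence $g\widetilde A$ is a Poisson ideal.

Let $\q$ be a minimal prime over $g\widetilde A$. It has height one. It is a Poisson ideal, because in characteristic zero a derivation preserving an ideal preserves its minimal primes. Therefore $\cO=\widetilde A_\q$ is a discrete valuation ring closed under the bracket, and its residue field $\kappa$ inherits a Poisson bracket.

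\emph{Step 2: the bracket degenerates on $\kappa$.} Let $\p=\q\cap R$, let $a=\dim R/\p$, and let $b$ be the transcendence degree of $\kappa$ over $\Frac(R/\p)$. The ring $\widetilde A$ is of finite type over $R$ and has the same fraction field. The dimension inequality gives $1+b\leq\height\p$, so
\[a+b\leq 2n-1.\]
For $h\in\cO$, the derivation $\{h,\cdot\}$ is a $\Frac R$-linear combination of derivations of $R$. So it obeys the chain rule on $R$, and the derivation it induces on $\kappa$ obeys the chain rule on $R/\p$. By Lemma \ref{lem:rank}, any $2n$ of these induced derivations are linearly dependent. Hence
\begin{equation}\label{eq:nonunit}
\det(\{f_i,f_j\})\text{ is not a unit of }\cO,\quad\text{for all }f_1,\dots,f_{2n}\in\cO.
\end{equation}

\emph{Step 3: the form is regular on $\cO$.} By the valuative criterion of properness, the map $\Spec\cO\to X$ lifts to $\widetilde X$. Thus $\cO$ contains the local ring of some point of $\widetilde X$. In that local ring choose $f_1,\dots,f_{2n}$ whose differentials form a basis of the $1$-forms. As $\omega$ is regular on $\widetilde X$, we have
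\[\omega^n=h\,\d f_1\wedge\dots\wedge\d f_{2n}\quad\text{with }h\in\cO.\]
Up to sign, $(\{f_i,f_j\})$ is the inverse of the matrix of $\omega$. Therefore
\[h^2\det(\{f_i,f_j\})=(n!)^2,\]
which contradicts \eqref{eq:nonunit}.\qed

\section{Levi Series of Linear Structures}\label{sec:levi}

In this section we prove Theorem \ref{thm:levi}. The argument is a formal version of the little group method of Mackey and Duflo \cite{Du}. What we need from it is that each step discards only an abelian ideal.

\subsection{Levi series}
Identify a semisimple Lie algebra $\s$ with $\s^*$ by the Killing form. For $e\in\s$ nilpotent, the transverse structure at $e$ is
\[T(\s,e):=\hO_{\cS_e,e}.\]
We allow $\s=0$.

\begin{defn}
A \textbf{Levi series} of a smooth formal Poisson algebra $B$ is a chain of Poisson ideals $0=I_0\subset\dots\subset I_r$ such that each $I_{j+1}/I_j$ is abelian in $B/I_j$, and $B/I_r\simeq T(\s,e)[k]$ for some $\s$, $e$ and $k$.
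\end{defn}

\begin{lem}\label{lem:series}
Let $B$ be smooth.
\begin{enumerate}[(i)]
\item $B$ has a Levi series if and only if $B[k]$ has one.
\item If $I$ is abelian and $B/I$ is smooth with a Levi series, then $B$ has a Levi series.
\end{enumerate}
\end{lem}

\begin{proof}
Part (ii) and the direct implication in (i) are immediate. By Lemma \ref{lem:ideals}, a Levi series of $B[k]$ comes from a chain of ideals $I_j\subset B$ with abelian quotients, where $(B/I_r)[k]\simeq T(\s,e)[l]$. Then $B/I_r$ is smooth and its transverse structure is $T(\s,e)$. So $B/I_r\simeq T(\s,e)[l-k]$.
\end{proof}

\subsection{Fiberwise affine brackets}
We call a bracket on $\Cc[[x,u]]$, where $x$ and $u$ are two sets of variables, \textbf{fiberwise affine} if
\[\{x_i,x_j\}=0,\qquad\{u_i,x_j\}\in\Cc[[x]],\qquad\{u_i,u_j\}\in\Cc[[x]]+\sum_l\Cc[[x]]\,u_l.\]
We call it \textbf{affine} if there are no variables $x$. The Taylor series of $A^*$ at any point is fiberwise affine, with $x$ the base coordinates and $u$ the fiber coordinates centered at that point.

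\begin{lem}\label{lem:fiber}
Suppose that every affine bracket in at most $N$ variables has a Levi series. Then so does every fiberwise affine bracket with at most $N$ variables $u$.
\end{lem}

\begin{proof}
After linear changes of the $x$'s and of the $u$'s, we may assume that $\{u_i,x_j\}(0)$ equals $1$ for $i=j\leq k$ and vanishes otherwise. Take $c=(x_1,\dots,x_k,u_1,\dots,u_k)$ in \eqref{eq:dirac}. Then
\[\Lambda=\begin{pmatrix}0&-E^t\\E&U\end{pmatrix},\qquad
\Lambda^{-1}=\begin{pmatrix}E^{-1}U(E^t)^{-1}&E^{-1}\\-(E^t)^{-1}&0\end{pmatrix}.\]
Here $E=(\{u_i,x_j\})_{i,j\leq k}$ is invertible and depends only on $x$, while $U=(\{u_i,u_j\})_{i,j\leq k}$ is affine in $u$.

Let $x',u'$ be the remaining variables. From \eqref{eq:dirac} we read off the following.
\begin{itemize}
\item $\{x'_a,x'_b\}'=0$, since only the zero block of $\Lambda^{-1}$ could contribute.
\item $\{u'_a,x'_b\}'=\{u'_a,x'_b\}-\sum_{i,j\leq k}\{u'_a,x_i\}(E^{-1})_{ij}\{u_j,x'_b\}$. This lies in $\Cc[[x']]$ and vanishes at the origin.
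\item $\{u'_a,u'_b\}'$ is affine in $u'$, since each term contains at most one factor of the form $\{u,u\}$.
\end{itemize}
So the variables $x'$ commute and generate a Poisson ideal of $\Cc[[x',u']]$. It is abelian by Lemma \ref{lem:ideals}, and the quotient is an affine bracket in the variables $u'$. Now apply Lemma \ref{lem:series}.
\end{proof}

\subsection{Affine brackets}
An affine bracket is given by a complex Lie algebra $\kk$, spanned by the variables, and a $2$-cocycle $\sigma$:
\[\{u,v\}=[u,v]+\sigma(u,v),\qquad u,v\in\kk.\]

\begin{prop}\label{prop:affine}
Every affine bracket has a Levi series.
\end{prop}

\begin{proof}
We use induction on $\dim\kk$, starting from $\kk=0$. First we record a reduction. Suppose that $\kk=\kk'\oplus\rr$ as vector spaces, where $\rr\neq0$ and
\begin{equation}\label{eq:split}
\sigma|_\rr\text{ is nondegenerate},\qquad\sigma(\kk',\rr)=0,\qquad[\kk',\rr]\subset\rr.
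\end{equation}
Take a basis of $\rr$ as the elements $c$ in \eqref{eq:dirac}. For $u\in\kk'$ we have $\{u,c_i\}\in(c)$, so the correction term vanishes. The Dirac bracket is therefore affine in the variables $\kk'$. In this situation we are done, by induction and Lemma \ref{lem:series}.

Assume that $\kk$ is not semisimple, and let $\rr$ be a minimal non-zero abelian ideal. For $a,a'\in\rr$ and $u\in\kk$, the cocycle identity gives
\[\sigma([u,a],a')+\sigma(a,[u,a'])=0.\]
So the kernel of $\sigma|_\rr$ is an ideal of $\kk$, and $\sigma|_\rr$ is either nondegenerate or zero. If it is nondegenerate, \eqref{eq:split} holds with $\kk'$ the $\sigma$-orthogonal of $\rr$. If it is zero, the bracket is fiberwise affine, with $x$ a basis of $\rr$ and $u$ a basis of a complement. Then Lemma \ref{lem:fiber} and induction apply.

Assume finally that $\kk$ is semisimple. By Whitehead's lemma, $\sigma(u,v)=\xi([u,v])$ for some $\xi\in\kk^*\simeq\kk$. So our algebra is the completion of $\kk^*$ at $\xi$. If $\xi$ is nilpotent, this is $T(\kk,\xi)[k]$ for some $k$. Otherwise let $\xi_s\neq0$ be the semisimple part of $\xi$, let $\kk'$ be its centralizer, and let $\rr=[\xi_s,\kk]$. Then $[\kk',\rr]\subset\rr$, the spaces $\kk'$ and $\rr$ are orthogonal for the Killing form, and $\mathrm{ad}_\xi$ is invertible on $\rr$. As $\xi\in\kk'$, condition \eqref{eq:split} holds.
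\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levi}]
By hypothesis $B^\perp\simeq B_1^\perp$, where $B_1$ is the algebra of complex Taylor series of some $A^*$ at a point. By Proposition \ref{prop:affine} and Lemma \ref{lem:fiber}, $B_1$ has a Levi series. By Lemma \ref{lem:series}(i), so do $B_1^\perp$ and $B$.
\end{proof}

\section{Embeddings of Hamiltonian Quotients}\label{sec:embeddings}

We now combine the two previous sections.

\subsection{The embedding criterion}
The following statement covers smooth and holomorphic ambient manifolds together.

\begin{prop}\label{prop:criterion}
Let $B$ be a smooth formal Poisson algebra with a Levi series, and let $R$ be the completed local ring of a symplectic singularity. If there is a Poisson surjection $B\to R$, then $R\simeq Z[k]$, where $Z$ is the ring of a nilpotent branch.
\end{prop}

\begin{proof}
If the surjection factors through $B/I_j$, the image of $I_{j+1}$ is an abelian ideal of $R$. It vanishes by Theorem \ref{thm:abelian}. So $R$ is a quotient of $B/I_r\simeq T(\s,e)[k]$. By Lemma \ref{lem:ideals}, $R=Z[k]$, where the domain $Z$ is a Poisson quotient of $T(\s,e)$.

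An invariant polynomial on $\s$ without constant term restricts to a Casimir of $\cS_e$ vanishing at $e$. Its image in $R$ generates an abelian ideal, so it is zero. Hence $\Spec Z$ maps into the nilpotent cone. Let $C$ be the orbit containing the image of its generic point. Then $Z$ is a quotient of the completed local ring of $\cS_e\cap\overline C$ at $e$.

The slice $\cS_e$ is transverse to the orbits, and its symplectic leaves are the components of its intersections with them. So $\cS_e\cap\overline C$ has pure dimension $d=\dim(\cS_e\cap C)$, and the Poisson structure of $\cS_e$ has rank $d$ along $\cS_e\cap C$. The bracket of $\Frac Z$ thus has rank $d$, and Lemma \ref{lem:rank} gives $\dim Z\geq d$. Therefore $\Spec Z$ is an irreducible component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:levi} and Proposition \ref{prop:criterion} give (a)$\Rightarrow$(c). The moment map of a free action on a symplectic manifold is a submersion, so Proposition \ref{prop:reduction} gives (b)$\Rightarrow$(a).

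For (c)$\Rightarrow$(b), let $K$ be a Lie group with Lie algebra $\s$, so that $T^*K/K=\s^*$ for a suitable sign of the symplectic form. Since $\cS_e$ is a Poisson transversal, its preimage $K\times\cS_e\subset T^*K$ is a symplectic submanifold. The action of $K$ on it is proper, free and Hamiltonian, with quotient $\cS_e$. Take $Y=K\times\cS_e\times\Cc^{2k}$.
\end{proof}

\subsection{Isolated orbifold points}
The smooth functions on $\Cc^n/\Gamma$ are the invariant smooth functions on $\Cc^n$. A \textbf{Poisson embedding} of a neighborhood of the vertex in a Poisson manifold $P$ is, in particular, a smooth Poisson map $\phi$ such that every germ of smooth function at the vertex is the pullback of a function on $P$. This is the only property that we use.

We need the following facts. Let $C$ be a nilpotent conjugacy class of $GL_N$, $O_N$ or $Sp_N$, and let $F\subset\overline C$ be the union of the classes of codimension at least $4$.
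\begin{enumerate}[(K1)]
\item Every regular function on $\overline C\setminus F$ extends to $\overline C$. For $GL_N$ this follows from normality \cite{KP1}; for the other groups see \cite[\S9]{KP3}.
\item Let $C'\subset F$ be a class with no class strictly between $C'$ and $C$ in the closure order. Then the singularity of $\overline C$ along $C'$ is smoothly equivalent to the singularity at $0$ of the closure of the minimal nilpotent orbit of a simple Lie algebra \cite{KP2,KP3}.
\item The fundamental group of the minimal nilpotent orbit of a simple Lie algebra has order at most $2$ \cite{CM}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:orbifold}]
Let $V=\Rr^{2n}\otimes\Cc$, on which $\Gamma$ acts freely away from $0$, and let $R=\hO_{V/\Gamma,0}$. Taking complex Taylor series, $\phi$ gives a Poisson surjection onto $R$ from an algebra with a Levi series. By Proposition \ref{prop:criterion}, $R\simeq Z[k]$. Since $\Gamma$ fixes no non-zero vector, the bracket of $R$ takes values in $\m$. So $k=0$, and $R$ is the ring of a branch of $\cS_e\cap\overline C$ in some $\s$.

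The bracket of $R$ has rank $2n$ at each prime $\p\neq\m$. If $\p$ is Poisson, Lemma \ref{lem:rank} then gives $\dim R/\p\geq2n$. Hence
\begin{equation}\label{eq:primes}
\text{the only Poisson primes of }R\text{ are }0\text{ and }\m.
\end{equation}
A branch in a direct sum of Lie algebras is a product of branches. By \eqref{eq:primes} only one factor has positive dimension, so we may assume that $\s$ is simple.

Suppose that $\s$ is classical. In the orthogonal case, replace $C$ by the $O_N$-class containing it; our branch is still a branch of $\cS_e\cap\overline C$. The class of $e$ has codimension $2n\geq4$ in $\overline C$, so $e\in F$. By (K1), $\overline C$ has depth at least $2$ along $F$. Acting by the group on $\cS_e\cap\overline C$ gives a smooth map to $\overline C$, so $\cS_e\cap\overline C$ has depth at least $2$ at $e$. By Hartshorne's theorem \cite{Ha}, the punctured spectrum of its completed local ring is connected.

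On the other hand, the intersection of our branch with any other branch is a proper Poisson subscheme. By \eqref{eq:primes} it is supported at $e$. So there is no other branch. A class strictly between $C$ and the class of $e$ would now give a Poisson prime contradicting \eqref{eq:primes}. Thus (K2) applies.

Complex varieties with isomorphic completed local rings have isomorphic analytic germs \cite{Ar}. Smooth equivalence preserves the local fundamental group of the smooth locus. For $V/\Gamma$ this group is $\Gamma$, so (K3) gives $|\Gamma|\leq2$, against the hypothesis.

Therefore $\s$ is exceptional, and $\dim\m/\m^2\leq\dim\s\leq248$. This dimension is the minimal number of generators of the algebra of invariants. Finally, the exceptional Lie algebras contain only finitely many nilpotent branches up to isomorphism. Each determines $n$ and the abstract group $\Gamma$, and a finite group has finitely many representations of a given dimension.
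\end{proof}

\subsection{A non-embeddable Hamiltonian quotient}
The obstruction is already present for locally free circle actions on a vector space.

\begin{ex}
Let $G=S^1$ act on $M=\Cc^3$ with weights $(1,1,k)$ and moment map
\[\mu(z)=\tfrac12\big(|z_1|^2+|z_2|^2+k|z_3|^2\big)-1.\]
Zero is a regular value, and $M\red G$ is a weighted projective plane. For $k=1$ the action is free near $\mu^{-1}(0)$, and $M\red G$ is a leaf of the integrable Poisson manifold $(M\setminus0)/G$.

For $k\geq2$ the quotient has a single singular point, modeled on $\Cc^2/\Zz_k$ with $\Zz_k$ acting by scalars. When $k=2$, a neighborhood of this point embeds in $\mathfrak{sp}(4,\Rr)^*$. In general the complexified algebra of invariants is minimally generated by the four monomials $z_i\bar z_j$, the $k+1$ monomials of degree $k$ in $z_1,z_2$, and their conjugates. This gives $2k+6$ generators.

By Theorem \ref{thm:orbifold}, for $k\geq122$ no neighborhood of the singular point has a Poisson embedding in a Poisson manifold of linear type. In particular, it embeds neither in the dual of any Lie algebroid, nor in any Poisson manifold obtained from these duals and from presymplectic manifolds by products and by the reductions of Proposition \ref{prop:reduction}.
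\end{ex}

\end{document}
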